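# When do the length-spectrum and quasiconformal Teichmüller spaces coincide?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Papadopoulos proved that the quasiconformal, bi-Lipschitz and length-spectrum Teichmüller spaces of a hyperbolic surface coincide if it has a pants decomposition with cuff lengths bounded above and below. We give a necessary and sufficient condition, allowing arbitrary topology, cusps and boundary. The same condition decides whether the Teichmüller and length-spectrum metrics define the same topology. We also determine the optimal local comparison constant between these metrics up to a universal factor, and we answer a question of Kinjo on Cantor sets.

## 1. Introduction

A *surface* here is a quotient $X=\mathcal N/\Gamma$, where $\Gamma$ is a non-elementary torsion-free Fuchsian group, $\mathcal N\subset\mathbb H$ is the convex hull of its limit set $\Lambda$, and every component of $\partial X$ is a closed geodesic. Equivalently, $X$ is a complete union of geodesic pairs of pants, with cusps allowed [BS, §3]. This is the setting of Liu and Papadopoulos [LP]. We also allow finite type, except for the thrice-punctured sphere. As in [LP, ALPS3], the conformal structure is that of $X$ itself, with no funnels attached.

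For a surface $Y$ marked by an orientation-preserving homeomorphism $X\to Y$, put

$$
L(X,Y)=\sup_\alpha\max\Big\{\frac{\ell_Y(\alpha)}{\ell_X(\alpha)},\frac{\ell_X(\alpha)}{\ell_Y(\alpha)}\Big\},\qquad d_{ls}=\tfrac12\log L,\qquad d_{qc}=\tfrac12\log\inf_f K(f).
$$

Here $\alpha$ runs over simple closed geodesics, and $f$ over quasiconformal maps homotopic to the marking. The marked surfaces at finite distance from $X$ form the reduced Teichmüller spaces $\mathcal T_{ls}(X)$ and $\mathcal T_{qc}(X)$. Wolpert's inequality gives $d_{ls}\le d_{qc}$. The bi-Lipschitz space $\mathcal T_{bL}(X)$ always equals $\mathcal T_{qc}(X)$ [LP, Theorem 4.3].

### Previous results

*Sufficient conditions.* Suppose $X$ has a pants decomposition with cuff lengths bounded above and below. Shiga [Sh] proved that $d_{ls}$ and $d_{qc}$ then define the same topology. The main theorem of [LP] is that $\mathcal T_{ls}=\mathcal T_{qc}=\mathcal T_{bL}$ in this case. Alessandrini, Liu, Papadopoulos and Su [ALPS2] showed that the metrics are locally bi-Lipschitz equivalent, with the lower bound needed only for interior cuffs. The most general sufficient condition I know is Kinjo's [K2, K3]: the metrics are locally bi-Lipschitz equivalent if the injectivity radius is bounded above and below outside the cusps.

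*Obstructions.* Arbitrarily short interior geodesics make the topologies differ [LSW] and the spaces differ [LP, ALPS1]. Kinjo [K1] extended the first statement to geodesics that are short compared with all curves crossing them. Surfaces with an upper-bounded pants decomposition are well understood [ALPS3, Sa1]. Beyond that class, the known obstructions were applied to special families, such as flutes with rapidly growing cuffs [BS] and complements of certain Cantor sets [K4].

A necessary and sufficient condition is asked for in [LP, Questions 3.2 and 4.8] and again in [ALPS3, §1.4].

### New results

Let $s(x)$ be the length of the shortest non-contractible loop in $X$ based at $x$. Let $\operatorname{sys}X$ be the infimum of the lengths of closed geodesics not contained in $\partial X$. Define

$$
R(X)=1+\sup_{x\in X}s(x)+\log^+\frac1{\operatorname{sys}X}\ \in[1,\infty].
$$

**Theorem A.** *For every surface $X$ the following are equivalent.*

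1. $R(X)<\infty$.
2. $\mathcal T_{ls}(X)=\mathcal T_{qc}(X)=\mathcal T_{bL}(X)$.
3. *$\mathcal T_{qc}(X)$ is closed in $\mathcal T_{ls}(X)$.*
4. *$\mathcal T_{qc}(X)$ has an interior point in $\mathcal T_{ls}(X)$.*
5. *$(\mathcal T_{qc}(X),d_{ls})$ is complete.*
6. *$d_{ls}$ and $d_{qc}$ define the same topology on $\mathcal T_{qc}(X)$.*
7. *They define the same bounded subsets of $\mathcal T_{qc}(X)$.*
8. *They are bi-Lipschitz equivalent on every $d_{ls}$-bounded subset of $\mathcal T_{qc}(X)$.*

**Theorem B.** *There is a universal constant $C$ such that, for every surface $X$,*

$$
\frac{R(X)}C\ \le\ \limsup_{d_{qc}(X,Y)\to0}\ \frac{d_{qc}(X,Y)}{d_{ls}(X,Y)}\ \le\ C\,R(X).
$$

*If $\partial X=\emptyset$ and $R(X)<\infty$, then every $Y\in\mathcal T_{ls}(X)$ satisfies*

$$
d_{qc}(X,Y)\le C\,R(X)\,\big(L(X,Y)-1\big).\tag{1}
$$

The hypothesis of [LP] implies $R(X)<\infty$, by the collar lemma. The condition $R(X)<\infty$ involves no pants decomposition and allows arbitrarily long or short boundary components. When $\partial X=\emptyset$ it is Kinjo's condition, so in that case the implications from 1 to 6 and to the local form of 8 are hers.

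The main new points are the necessity of the condition, its sufficiency for equality of the spaces in this generality, and the sharp estimate of Theorem B. That estimate is uniform in the topology. For closed surfaces of genus $g$, for instance, it applies with $R(X)\le C(\log g+\log^+(1/\operatorname{sys}X))$.

For $\omega=(q_n)\in(0,1)^{\mathbb N}$, let $E(\omega)\subset[0,1]$ be the Cantor set obtained by removing at step $n$ the middle proportion $q_n$ of each remaining interval. Put $X_\omega=\widehat{\mathbb C}\setminus E(\omega)$.

**Corollary C.** *The two metrics define the same topology on $\mathcal T_{qc}(X_\omega)$ if and only if $X_\omega$ is quasiconformally equivalent to the complement of the middle-third Cantor set.*

This answers Question 1 of [K4], where the "only if" part is proved under growth assumptions on $\omega$.

## 2. Preliminaries

The letters $C,c$ denote positive universal constants, which may change from line to line. Subscripts indicate dependence on parameters. We write $\mathbb S=\partial\mathbb H$, and $\ell(g)$ for translation length, which is zero for parabolics. A *gap* of a closed subset of $\mathbb S$ is a component of its complement. We abbreviate $R=R(X)$ and $L=L(X,Y)$. On $\mathcal N$, the function $s(x)=\min_{\gamma\ne1}d(x,\gamma x)$ is 2-Lipschitz.

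**Doubling.** Call the boundary geodesics of $\mathcal N$ *walls*. Let $G$ be generated by $\Gamma$ and the reflections in the walls. The $G$-translates of $\mathcal N$ tile $\mathbb H$, and the stabilizer of $\mathcal N$ is $\Gamma$. The orientation-preserving subgroup of $G$ has limit set $\mathbb S$. It uniformizes the double of $X$, or $X$ itself if there is no boundary.

A marking $X\to Y$ therefore induces an isomorphism $\rho$ from $G$ to the corresponding group of $Y$, and a $\rho$-equivariant orientation-preserving homeomorphism $h$ of $\mathbb S$ (see [Sa2]). A $K$-quasiconformal marking lifts, by reflection, to a $K$-quasiconformal self-map of $\mathbb H$ with boundary values $h$. Such a map is a quasi-isometry with constants depending only on $K$. With Wolpert's inequality this gives:

**(F0)** $R(Y)$ is bounded in terms of $R(X)$ and $d_{qc}(X,Y)$.

**Cross-ratios.** For a quadruple $Q=(a,b,c,d)$ of distinct points of $\mathbb S$, put

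$$
[Q]=\frac{(a-c)(b-d)}{(a-d)(b-c)},\qquad \Delta_h(Q)=\log\frac{[hQ]}{[Q]},\qquad \|h\|=\sup_{[Q]=-1}|\Delta_h(Q)|.
$$

**(F1)** If $h$ has a $K$-quasiconformal extension, then $[Q]$ and $[hQ]$ are at distance at most $\log K$ in the hyperbolic metric of $\mathbb C\setminus\{0,1\}$. This is Teichmüller's theorem [A, Ch. III].

**(F2)** $d_{qc}(X,Y)\le C\|h\|$.

Indeed, the Douady–Earle extension of $h$ is a homeomorphism of the closed disc, natural under all isometries [DE], so it descends to a marking. Its dilatation satisfies $\log K\le C\|h\|+C$ by [HM]. For small $\|h\|$ it satisfies $\log K\le C\|h\|$, by [BA] and [DE, Corollary 2].

The same extension shows that every orientation-preserving homeomorphism of $\mathbb S$ that conjugates $G$ to a group of isometries comes from a marked surface.

For open arcs $I,J$ with disjoint closures, let $\delta(I,J)$ be the distance between the half-planes they bound. It increases when the arcs shrink, and $\sinh^2(\delta/2)$ is the absolute value of a cross-ratio of the four endpoints. In the disc model with centre $o$, put $Q_0=(1,-1,i,-i)$, so that $[Q_0]=-1$. One of the two pairs $I,J$ of opposite arcs of $\mathbb S\setminus Q_0$ satisfies

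$$
|\Delta_h(Q_0)|=2\log\sinh\tfrac12\delta(hI,hJ)\le\delta(hI,hJ).\tag{2}
$$

**Flips.** An orientation-preserving isometry $g$ *flips* an open arc $U$ if $g(\mathbb S\setminus U)\subset U$. Then $g^{-1}$ also flips $U$, and $g$ flips every larger arc.

Suppose $g_I,g_J\in G$ flip arcs $I,J$ with disjoint closures. Then $g_Ig_J$ maps $\mathbb S\setminus J$ into $I$, so it is hyperbolic with one fixed point in each arc. Conjugating by $h$ gives

$$
\delta(hI,hJ)\le\ell(\rho(g_Ig_J)).\tag{3}
$$

**Peripheral thin parts.** A hyperbolic isometry satisfies

$$
\sinh\tfrac12d(x,\gamma x)=\cosh d(x,\operatorname{axis}\gamma)\,\sinh\tfrac12\ell(\gamma).\tag{4}
$$

So moving $x$ a distance $u$ directly away from the axis multiplies the left side by at least $\cosh u$. The same holds when moving directly away from a parabolic fixed point.

Call $\tau\in\Gamma\setminus\{1\}$ *peripheral* if it is parabolic or preserves a wall. For primitive peripheral $\tau$, let $B_\tau=\{x\in\mathcal N:d(x,\tau x)<1\}$. By the collar lemma [B] on the double, the non-empty sets $B_\tau$ are horoballs or one-sided neighbourhoods of walls. Their closures are pairwise disjoint and meet no other walls. Let $\mathcal N^0$ be their complement in $\mathcal N$.

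## 3. Geometric lemmas

The first lemma is due to Thurston [T] for finite area. We give a proof by traces that covers our setting.

**Lemma 1.** *For all $\gamma\in\Gamma$ we have $L^{-1}\ell(\gamma)\le\ell(\rho\gamma)\le L\ell(\gamma)$.*

*Proof.* By symmetry it suffices to prove the upper bound. If it fails, it fails in some finite union of pants. Take a shortest counterexample $\gamma$ in that subsurface. It is primitive and not simple. Choose a self-crossing where the angle $2\phi\in(0,\pi)$ between the oriented branches is largest.

Normalize so that $\gamma$ is diagonal and this crossing lifts to $i$. For $g\in\Gamma$, let $m(g)$ be minus the product of its off-diagonal entries. The axis of $\gamma$ crosses its $g$-translate exactly when $0<m(g)<1$, and then the angle is $2\arcsin\sqrt{m(g)}$.

The crossing cuts $\gamma=ab$ into loops of lengths $u,v>0$. Here $a=A_uO$ and $b=O^{-1}A_v$, where $A_u=\operatorname{diag}(e^{u/2},e^{-u/2})$ and $O$ is a rotation matrix of angle $\pm\phi$. Thus $\operatorname{tr}a=2\cosh(u/2)\cos\phi$ and $m(a)=\sin^2\phi$.

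By Cayley–Hamilton, $m(a^2)=(\operatorname{tr}a)^2m(a)>m(a)$. Maximality of the angle forces $m(a^2)\ge1$. This says $2\cosh(u/2)\ge\cot\phi+\tan\phi$, so $e^u\ge\cot^2\phi$. Likewise $e^v\ge\cot^2\phi$. Consequently

$$
\operatorname{tr}(ab^{-1})=\operatorname{tr}a\operatorname{tr}b-\operatorname{tr}(ab)=2\cos^2\phi\cosh\tfrac{u-v}2-2\sin^2\phi\cosh\tfrac{u+v}2<1 .
$$

As $\Gamma$ has no elliptics, this trace is at most $-2$. Hence $\operatorname{tr}\gamma=\operatorname{tr}a\operatorname{tr}b+|\operatorname{tr}ab^{-1}|$, which we write as

$$
\cosh z=\sum_{j=1}^3\cosh z_j,\qquad z=\tfrac12\ell(\gamma),\quad z_{1,2}=\tfrac12|\ell(a)\pm\ell(b)|,\quad z_3=\tfrac12\ell(ab^{-1}).
$$

The elements $a,b,ab^{-1}$ are shorter than $\gamma$, so they satisfy the upper bound. The trace identity for $\rho a,\rho b$ and the triangle inequality give

$$
\cosh\tfrac12\ell(\rho\gamma)\le\sum_j\cosh(Lz_j)\le\cosh(Lz).
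$$

The last step holds because $\cosh(Lt)/\cosh t$ is non-decreasing for $t\ge0$. This contradicts the choice of $\gamma$. ∎

**Lemma 2.** *Let $g_1,g_2$ be non-commuting elements of a torsion-free Fuchsian group, each moving the point $i$ of the upper half-plane by at most $T$.*

(a) *One of them flips the interval $(-Ce^{2T},Ce^{2T})$.*

(b) *If both also move $y$ by at most $T$, then $d(i,y)\le2T+C$.*

*Proof.* The group $\langle g_1,g_2\rangle$ uniformizes a one-holed torus or a pair of pants. Accordingly $\operatorname{tr}[g_1,g_2]\le-2$ or $\operatorname{tr}[g_1,g_2]\ge18$. Now

$$
\operatorname{tr}[g_1,g_2]-2=-\det(g_1g_2-g_2g_1)
$$

is a homogeneous quartic in the matrix entries, and it vanishes when both lower-left entries vanish. All entries have modulus at most $e^{T/2}$. So one of the matrices, $g=\left(\begin{smallmatrix}p&q\\r&v\end{smallmatrix}\right)$, has $|r|\ge ce^{-3T/2}$.

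Since $g(t)=\frac pr-\frac1{r(rt+v)}$, this element flips the interval $|t|<3e^{T/2}/|r|$. This proves (a). For (b), first rotate so that $y=ie^t$ with $t\ge0$. The bound on the entries, applied at $y$, gives $|r|e^t\le e^{T/2}$. ∎

**Lemma 3.** *Suppose $R<\infty$. Every $x\in\mathcal N^0$ is moved at most $CR$ by two non-commuting elements of $\Gamma$.*

*Proof.* Choose $\gamma$ realizing $s(x)$. It is primitive, and $e^{-R}\le d(x,\gamma x)\le R$.

If $\gamma$ is hyperbolic, choose a closed side of its axis that contains $x$ and a limit point not fixed by $\gamma$. Translate this limit point by a power of $\gamma$, so that the perpendicular ray from the axis to it passes between $x$ and $\gamma x$. If $\gamma$ is parabolic, use instead a geodesic from its fixed point to another limit point.

This ray lies in $\mathcal N$. It contains a point within $R$ of $x$ with the same $\gamma$-displacement as $x$. By (4), following it for a further distance $CR$ brings us to a point $y$ with $d(y,\gamma y)>R$. An element realizing $s(y)\le R$ is then not a power of $\gamma$, so it does not commute with $\gamma$. It moves $x$ by at most $R+2d(x,y)\le CR$. ∎

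**Lemma 4.** *Suppose $R<\infty$. Let $x\in\mathcal N$, $\xi\in\Lambda$ and $0<\varepsilon<1$. The arc of visual radius $\varepsilon$ about $\xi$, as seen from $x$, is flipped by some $g\in\Gamma$ with*

$$
d(x,gx)\le C\big(R+d(x,\mathcal N^0)+\log(1/\varepsilon)\big).
$$

*Proof.* Take $x=i$ and $\xi=0$, so that the arc contains $(-\varepsilon/2,\varepsilon/2)$. Put $t=\log(1/\varepsilon)+AR$, where $A$ is a large universal constant, and let $y_0=ie^{-t}\in\mathcal N$. We claim that there is $y\in\mathcal N^0$ with

$$
|y|\le2e^{-t},\qquad d(y_0,y)\le d(y_0,\mathcal N^0)+\log2 .
$$

We may assume $y_0\in B_\tau$. This set is a sublevel set of a function $\beta$, which is a Busemann function or the distance to a wall. Choose a direction at $y_0$ within $\pi/3$ of $\nabla\beta$ and within $2\pi/3$ of the downward vertical. The resulting ray stays in $\{|z|\le2e^{-t}\}$. Along it we have, in the two cases respectively,

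$$
e^{\beta(u)}\ge\tfrac12e^{\beta(0)+u},\qquad \sinh\beta(u)\ge\tfrac12\sinh(\beta(0)+u).
$$

In both cases $\beta(u)\ge\beta(0)+u-\log2$. The point where the ray leaves $B_\tau$ is the required $y$.

By Lemmas 3 and 2(a), some $g$ with $d(y,gy)\le CR$ flips the interval with centre $\operatorname{Re}y$ and radius $Ce^{CR}\operatorname{Im}y$. For large $A$ this interval lies in $(-\varepsilon/2,\varepsilon/2)$. Finally, $d(x,gx)\le2d(x,y)+CR$ and $d(x,y)\le2t+d(x,\mathcal N^0)+\log2$. ∎

**Lemma 5.** *If two walls are at distance $w$, and $p$ is the midpoint of their common perpendicular, then $s(p)\ge\log(1/w)-C$. In particular $\log(1/w)\le CR$.*

*Proof.* Walls are axes in a discrete group, so $w>0$. We may assume that $w\le1$, that the walls are $|z|=e^{\pm w/2}$, and that $p=i$. Any other wall has both endpoints in one of the intervals $\pm[e^{-w/2},e^{w/2}]$. It is therefore at distance at least $\log(1/w)-C$ from $p$.

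An element $\gamma\ne1$ does not fix $p$, so it sends one of our two walls to such another wall. That wall passes within $w/2$ of $\gamma p$. ∎

**Lemma 6.** *Let $\tau$ be a primitive peripheral element, or the product of the reflections in two walls. Put $\kappa=\ell(\rho\tau)/\ell(\tau)$, or $\kappa=1$ if $\tau$ is parabolic. There is a set $P\subset\mathbb S$ on which $h$ agrees with a quasiconformal self-map of $\mathbb H$ with $\log K=|\log\kappa|$. Seen from $o$, the set $P$ is $\varepsilon$-dense, where $\varepsilon\to0$ uniformly as $d(o,\tau o)\to0$.*

*Proof.* Normalize the source and the target in the upper half-plane.

- If $\tau$ is parabolic, arrange that $h(t+1)=h(t)+1$ and $h(0)=0$. Take $P=\mathbb Z$.
- If $\tau$ preserves a wall, make the wall and its image the imaginary axis, with $h$ fixing $0,1,\infty$. Then $h$ is odd. Take $P=\{\pm e^{n\ell(\tau)}:n\in\mathbb Z\}$.
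- For two walls, make them $|z|=1$ and $|z|=e^w$, with images $|z|=1$ and $|z|=e^{\kappa w}$. Take $P=\{\pm e^{nw}:n\in\mathbb Z\}$.

In each case equivariance shows that $h$ agrees on $P$ with $z|z|^{\kappa-1}$.

The set $P$ is $\tau$-invariant and meets every component of $\mathbb S\setminus\operatorname{Fix}\tau$. A non-elliptic $\tau$ with small $d(o,\tau o)$ is close to the identity, and so is $\tau^u$ for $0\le u\le1$. This gives the density. ∎

**Lemma 7.** *Let $E\subset Z\subset\mathbb S$ be closed sets, where $E$ has at least three points. Suppose $Z$ is invariant under the reflection in each geodesic spanning a gap of $E$. Then $Z=\mathbb S$.*

*Proof.* Put an interior point of the convex hull of $E$ at the centre of the disc. The reflection associated with a gap of $E$ then strictly expands arc length on that gap. A longest gap of $Z$ lies in a gap of $E$, so it would be reflected to a longer gap of $Z$. ∎

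### Normalized sequences

We shall twice consider a sequence of pairs $(X_n,Y_n)$, each with a chosen quadruple of cross-ratio $-1$. Write $\Delta_n=\Delta_{h_n}$. This function is $G_n$-invariant. After applying an element of $G_n$, conjugating, and possibly swapping two entries (which only changes the sign of $\Delta_n$), we may assume that the quadruple is $Q_0$ and that $o\in\mathcal N_n$.

Pass to a subsequence along which $\Lambda_n\to E$ in the Hausdorff metric. Since $o\in\mathcal N_n$, the set $E$ has at least two points. The reflection associated with each gap of $E$ is a limit of wall reflections $\sigma_n\in G_n$. After passing to a further subsequence, one of the following holds.

* **(I)** $d(o,\mathcal N_n^0)\to\infty$. Then $d(o,\tau_no)\to0$ for suitable primitive peripheral elements $\tau_n$.
* **(II)** $E$ has exactly two points. Then two walls converge to the same geodesic. Their distance $w_n$ tends to $0$, and the product $\tau_n$ of their reflections tends to the identity.
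* **(III)** $d(o,\mathcal N^0_n)$ is bounded and $E$ has at least three points.

In cases (I) and (II), Lemma 6 provides numbers $\kappa_n$ and sets $P_n$ that become dense in $\mathbb S$.

## 4. Bounded length distortion implies quasiconformality

**Proposition 8.** *If $R\le R_0$ and $L\le L_0$, then $d_{qc}(X,Y)$ is bounded in terms of $R_0$ and $L_0$.*

*Proof.* In this proof, "bounded" and "uniform" mean in terms of $R_0$ and $L_0$.

*Step 1. There is a bounded $L_1$ such that $\ell(\rho g)\le L_1\ell(g)$ for all hyperbolic $g\in G$.*

If $\partial X=\emptyset$, this is Lemma 1. In general we use a theorem of Guéritaud and Kassel [GK, Corollary 1.12]. For a type-preserving isomorphism between finitely generated non-elementary Fuchsian groups, it says that the infimum of the Lipschitz constants of equivariant maps $\mathbb H\to\mathbb H$, if larger than $1$, equals the supremum of the ratios of translation lengths.

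By Lemma 1, each finitely generated non-elementary subgroup of $\Gamma$ thus admits a $\rho$-equivariant $2L$-Lipschitz map. Exhaust $\Gamma$ by such subgroups. By Lemma 2(b), the images of a base point stay in a compact set. The Arzelà–Ascoli theorem gives a $2L$-Lipschitz map $f$ that is equivariant for all of $\Gamma$. There is likewise a map $f'$ for $\rho^{-1}$.

The map $f'f$ commutes with $\Gamma$. By Lemmas 3 and 2(b), it moves points of $\mathcal N^0$ a bounded distance. So $f|_{\mathcal N^0}$ is a uniform quasi-isometric embedding for the metric of $\mathbb H$.

Let $l$ be a wall with stabilizer $\langle\tau\rangle$, and let $l'$ be the axis of $\rho\tau$. We claim that $f(l)$ lies within bounded distance of $l'$. If $\ell(\tau)\ge1$, then $l\subset\mathcal N^0$. So $f(l)$ is a $\rho\tau$-invariant uniform quasigeodesic, and the Morse lemma applies. If $\ell(\tau)<1$, then for $x\in l$ formula (4) gives

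$$
\cosh d(f(x),l')\le\frac{\sinh(L\ell(\tau))}{\sinh(\ell(\tau)/(2L))},
$$

which is bounded.

Define $F=\rho(g)fg^{-1}$ on each tile $g\mathcal N$. This map is $G$-equivariant and $2L$-Lipschitz on each tile. By the claim, its jumps between adjacent tiles are bounded. By Lemma 5, the lines separating tiles are uniformly far apart. Hence $d(Fx,Fy)\le L_1(d(x,y)+1)$ with $L_1$ bounded. Take $y=g^mx$, divide by $m$, and let $m\to\infty$.

*Step 2.* Suppose the proposition is false. By (F2) and (2), there are a normalized sequence and opposite arcs $I,J$ of $\mathbb S\setminus Q_0$ with $\delta(h_nI,h_nJ)\to\infty$. Case (II) is excluded by Lemma 5.

In case (I), shrink $I,J$ slightly to arcs $I_n,J_n$ with endpoints in $P_n$. Since $|\log\kappa_n|\le\log L_0$, (F1) bounds $\delta(h_nI_n,h_nJ_n)$. This quantity is at least $\delta(h_nI,h_nJ)$, a contradiction.

In case (III), call an open arc *good* if, for all large $n$, it is flipped by elements $g_n\in G_n$ with $\sup_n d(o,g_no)<\infty$. Let $Z$ be the set of points $\xi$ such that every open arc containing $\xi$ is good. The set $Z$ is closed, and it contains $E$ by Lemma 4. Conjugating by the reflections $\sigma_n$ shows that $Z$ is invariant under their limits. By Lemma 7, $Z=\mathbb S$.

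Thus $I$ and $J$ are good. By (3) and Step 1, $\sup_n\delta(h_nI,h_nJ)<\infty$, again a contradiction. ∎

## 5. The sharp linear estimate

Fix a viewpoint $x\in\mathbb H$ and numbers $0<\eta\le1$ and $0<\varepsilon\le1/10$. Let $Q$ be an *$\eta$-separated* quadruple, meaning that its points are at mutual visual distance at least $\eta$ from $x$. An *$\varepsilon$-perturbation* of $Q$ is a quadruple obtained by moving each point a visual distance at most $\varepsilon\eta$.

**Lemma 9.** *Suppose $R<\infty$, $L\le1.1$, $x\in\mathcal N$ and $Q\subset\Lambda$. Then some $\varepsilon$-perturbation $Q'$ of $Q$ satisfies*

$$
|\Delta_h(Q')|\le C(L-1)\Big(R+d(x,\mathcal N^0)+\log\frac1{\varepsilon\eta}\Big).
$$

*Proof.* Use Lemma 4 to flip the four arcs of radius $\varepsilon\eta$ about the points of $Q$, by elements $g_1,\dots,g_4$ listed in cyclic order. The fixed points of $a=g_1g_3$ and $b=g_2g_4$ form an $\varepsilon$-perturbation $Q'$. Their oriented axes cross at some angle $\theta$.

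Put $p=\cos^2(\theta/2)$. The absolute cross-ratios of $Q'$ are $p$, $1-p$, $p/(1-p)$ and their inverses. In particular $p,1-p\ge c\eta^2$.

Let $T\ge1$ be a sufficiently large universal multiple of the last factor in the statement. Then $\ell(a),\ell(b)\le T$ and $p,1-p\ge e^{-T}$. Replace $a,b$ by positive powers with lengths $\alpha,\beta\in[10T,11T]$, and put $\lambda=\ell(ab)$. Multiplying matrices gives

$$
\cosh\tfrac\lambda2=p\cosh\tfrac{\alpha+\beta}2+(1-p)\cosh\tfrac{\alpha-\beta}2 .
$$

It follows that $16T\le\lambda\le22T$ and

$$
p=\frac{\sinh\frac{\lambda+\alpha-\beta}4\,\sinh\frac{\lambda-\alpha+\beta}4}{\sinh\frac\alpha2\,\sinh\frac\beta2}.
$$

The axes of $\rho a$ and $\rho b$ also cross, so the same formula holds in $Y$. The four arguments of $\sinh$ are at least $3T$ in $X$. By Lemma 1, they change by at most $11T(L-1)\le1.1\,T$ on passing to $Y$. Since $\log\sinh$ is 2-Lipschitz on $[1,\infty)$, $\log p$ changes by at most $CT(L-1)$. Replacing $b$ by $b^{-1}$ gives the same bound for $\log(1-p)$. ∎

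**Lemma 10.** *If $k=d_{qc}(X,Y)\le D$, then every $\varepsilon$-perturbation $Q'$ of $Q$ satisfies*

$$
|\Delta_h(Q)-\Delta_h(Q')|\le\psi_D(\varepsilon)\,k,
$$

*where $\psi_D$ depends only on $D$ and $\psi_D(\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* Move the points one at a time. Moving $\xi$ to $\xi'$ changes $\Delta_h$ by $\pm\Delta_h(\xi,\xi',\zeta,\zeta')$, where $\zeta,\zeta'$ are two of the other points. Moreover

$$
\big|[\xi,\xi',\zeta,\zeta']-1\big|=\frac{|\xi-\xi'|\,|\zeta-\zeta'|}{|\xi-\zeta'|\,|\xi'-\zeta|}\le C\varepsilon .
$$

As $\varepsilon\to0$, the hyperbolic ball of radius $2D$ about this cross-ratio in $\mathbb C\setminus\{0,1\}$ shrinks to the puncture $1$, where the hyperbolic density tends to infinity. Now apply (F1). ∎

**Proposition 11.** *If $R<\infty$ and $d_{qc}(X,Y)\le D$, then $d_{qc}(X,Y)\le C_D\,R\,d_{ls}(X,Y)$.*

*Proof.* Suppose not. By (F2), there is a normalized sequence with $0<k_n=d_{qc}(X_n,Y_n)\le D$ and

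$$
R_n(L_n-1)=o(k_n),\qquad|\Delta_n(Q_0)|\ge ck_n .
$$

In particular $L_n\to1$. Combine Lemmas 9 and 10, letting first $n\to\infty$ and then $\varepsilon\to0$. This gives:

(∗) If $Q_n\subset\Lambda_n$ is $\eta_n$-separated as seen from $x_n\in\mathcal N_n$, and $d(x_n,\mathcal N_n^0)+\log(1/\eta_n)=O(R_n)$, then $\Delta_n(Q_n)=o(k_n)$.

We show that $\Delta_n(Q_0)=o(k_n)$ in each case, which is a contradiction.

*Cases (I) and (II).* We first check that $\log\kappa_n=o(k_n)$. In case (I) this follows from $|\log\kappa_n|\le\log L_n$.

In case (II), apply (∗) to the endpoints of the two walls, seen from the midpoint of their common perpendicular. Here $\eta_n$ is comparable to $w_n$. By Lemma 5, $\log(1/w_n)=O(R_n)$, and the midpoint lies in $\mathcal N_n^0$ for large $n$. Hence

$$
|\log\kappa_n|\le\Big|\log\frac{\sinh(\kappa_nw_n/2)}{\sinh(w_n/2)}\Big|=o(k_n).
$$

Now choose $Q_n\subset P_n$ converging to $Q_0$. Lemma 6 and (F1) give $\Delta_n(Q_n)=o(k_n)$. Lemma 10 then gives $\Delta_n(Q_0)=o(k_n)$.

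*Case (III).* Normalize the targets so that $h_n$ fixes three given points $e_1,e_2,e_3\in E$. On the unit circle put

$$
V_n(\xi)=\frac{h_n(\xi)-\xi}{k_n}.
$$

By (F1), these functions are uniformly bounded, and uniformly small near the points $e_j$. On compact sets avoiding the $e_j$ they are equicontinuous. Indeed, in the coordinate $[\xi,e_1,e_2,e_3]$ the map $h_n$ is multiplication by $\exp\Delta_n(\xi,e_1,e_2,e_3)$, and $\Delta_n/k_n$ is bounded and equicontinuous there by (F1) and Lemma 10.

So a subsequence of $V_n$ converges uniformly to a continuous function $V$. Let $Z$ be its zero set. Any four distinct points of $E$ are a limit of quadruples in $\Lambda_n$, so (∗) and Lemma 10 give $E\subset Z$.

Let $\sigma=\lim\sigma_n$ be the reflection associated with a gap of $E$. The endpoints of the wall of $\sigma_n$ converge to two distinct points of $Z$, so $h_n$ moves them by $o(k_n)$. Hence $\rho_n(\sigma_n)=\sigma_n+o(k_n)$ uniformly on the circle. For $\xi\in Z$ we obtain

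$$
h_n(\sigma_n\xi)=\rho_n(\sigma_n)(h_n\xi)=\sigma_n\xi+o(k_n),
$$

so $\sigma\xi\in Z$. By Lemma 7, $V\equiv0$. Therefore $\Delta_n(Q_0)=o(k_n)$. ∎

## 6. Deformations that barely change lengths

**Proposition 12.** *For each $D>0$ there is $C_D$ with the following property. Let $M$ be a finite number with $C_D\le M\le R(X)$, and let $0<t\le D$. Then there is $Y$ with*

$$
t\le d_{qc}(X,Y)\le C_Dt,\qquad d_{ls}(X,Y)\le C_D\,t/M .
$$

*Proof.* Throughout, $M$ is large in terms of $D$. Either $\operatorname{sys}X<e^{-M/3}$, or $s(x)\ge M/3$ for some $x\in\mathcal N$.

**A short geodesic.** This case uses the twisting argument of [LSW, LP]. Let $\alpha$ be an interior simple closed geodesic of length less than $e^{-M/3}$. Obtain $Y$ by a left twist of length $u$ along $\alpha$. Spreading the twist over the unit collar gives $d_{qc}\le Cu$.

The length of a simple closed geodesic $\beta$ changes by at most $u\,i(\alpha,\beta)$. By the collar lemma, its length in both surfaces is at least $\frac M3i(\alpha,\beta)$. So $d_{ls}\le Cu/M$.

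Make a lift of $\alpha$ the imaginary axis. Choose limit points $\xi_-<0<\xi_+$ with $1\le\xi_+/|\xi_-|\le2$. Normalize the lifted twist to be the identity just to the left of the axis. All lifts of $\alpha$ in $\mathcal N$ shear in the same direction, so

$$
h(\xi_+)\ge e^u\xi_+,\qquad \xi_-\le h(\xi_-)<0 .
$$

Thus $\Delta_h(\xi_+,\xi_-,0,\infty)\ge u$. If $d_{qc}<t$, then (F1) bounds this quantity by $A_Dt$ for a constant $A_D$. Taking $u=2A_Dt$ settles this case.

**A point with no short loop.** Now suppose $s(x)\ge M/3$. We construct $Y$ with $d_{qc}(X,Y)\ge t$, and an equivariant quasiconformal map $f:\mathbb H\to\mathbb H$ inducing its marking, such that:

(†) $K(f)\le1+C_Dt$, and $f$ is conformal outside the $G$-orbit of $\mathcal N\cap B(z,C_D)$, for some $z\in\mathcal N$ with $s(z)\ge M/10$.

Let $\Phi$ map the disc conformally onto the unit square, taking the points of $Q_0$ to the corners. Choose $T=T(D)$ so that the complement of $\Phi(B(o,T))$ in the square has area at most $\nu=\frac14e^{-8D}$.

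If no wall is within $T$ of $x$, put $y=x$. Otherwise obtain $y$ by moving $x$ a distance $T$ directly away from such a wall. Then either $B(y,T)\subset\mathcal N$, or two different walls are within $2T$ of $x$.

*First alternative: $B(y,T)\subset\mathcal N$.* Take $z=y$ and normalize so that $z=o$. As $s(z)\ge M/3-2T$, the $G$-translates of $B(o,T)$ are disjoint. Put $K=e^{4t}$. On $B(o,T)$ take the Beltrami coefficient of the horizontal stretch by $K$ in the coordinate $\Phi$. Spread it by $G$, extend it by zero, and let $f$ solve the Beltrami equation.

In conformal coordinates, $f$ becomes a map $F$ from the unit square to a rectangle of width $m$ and height $1$. Let $J_F$ be its Jacobian and $\partial_2F$ its vertical derivative. Vertical segments have images of length at least $1$. By Cauchy–Schwarz,

$$
1\le\iint J_F\cdot\iint\frac{|\partial_2F|^2}{J_F}\le m\Big(\frac{1-\nu}K+\nu K\Big)\le\frac m{\sqrt K}.
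$$

The last inequality is equivalent to $\nu(K+1)(\sqrt K+1)\le1$, which holds by the choice of $\nu$. So every quasiconformal map with the boundary values of $f$ has dilatation at least $m\ge\sqrt K$. Thus $d_{qc}\ge t$, and (†) holds.

*Second alternative: two walls are within $2T$ of $x$.* Let $w\le4T$ be their distance, and let $z$ be the midpoint of their common perpendicular. A point on one wall at distance $r$ from the foot of the perpendicular is at distance $\operatorname{arcsinh}(\sinh w\cosh r)$ from the other wall. So $d(x,z)\le\log^+(1/w)+C_D$. Together with Lemma 5, this gives

$$
s(z)\ge M/3-2\log^+(1/w)-C_D,\qquad s(z)\ge\log^+(1/w)-C.
$$

Hence $s(z)\ge M/10$. In particular the perpendicular embeds in $X$. Its double is a simple closed geodesic $\alpha$ of length $2w\le8T$ in the double of $X$.

Graft along $\alpha$: cut along it and insert a flat cylinder of height $u=\pi(e^{2t}-1)$. The result is symmetric, so it is conformally the double of a surface $Y$. The geodesic $\alpha$ has a collar of width $c_D\le1$. Stretching this collar across the inserted cylinder gives a symmetric map whose lift satisfies (†).

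The new hyperbolic length of $\alpha$ is at most $2w\pi/(\pi+u)$. This is McMullen's grafting inequality ([M]; see [DK, Proposition 3.4]). Here is a proof that applies to infinite type.

Fix a lift $\tilde\alpha$. The half-plane beyond any other lift $l$ is conformally a strip of height $\pi/2$ based on $l$. It is contained in the strip of height $\pi/2+u$ produced by grafting along $l$ alone. Compose these inclusions, taking first the lifts adjacent to $\tilde\alpha$, then the next ones, and so on. Each inclusion sends a point into the inserted strip or nearer to $l$, and the lifts are uniformly separated, so the composition stabilizes locally. We obtain a holomorphic map from a strip of height $\pi+u$ into the universal cover of the grafted surface, equivariant for the stabilizer of $\tilde\alpha$. The Schwarz lemma gives the stated bound.

Wolpert's inequality on the doubles now yields $d_{qc}(X,Y)\ge\frac12\log(1+u/\pi)=t$.

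**The length estimate.** It remains to show that (†) implies $d_{ls}\le C_Dt/M$. Let $\gamma\in\Gamma$ be hyperbolic, with axis $A(r)$ parametrized by arc length. Put $\ell=\ell(\gamma)$ and $\ell'=\ell(\rho\gamma)$. The annulus $\mathbb H/\langle\gamma\rangle$ is conformally a flat cylinder of circumference $\ell$ and height $\pi$. Grötzsch's length–area argument, applied to its circles and to its vertical segments, bounds both $\ell'/\ell$ and $\ell/\ell'$ by the mean of the pointwise dilatation of $f$ over this cylinder.

The vertical segments are the geodesics perpendicular to $A$. On each of them, the points at hyperbolic distance at least $b$ from $A$ have total flat length at most $4e^{-b}$. Also $d(A(r),Gz)=d(A(r),\Gamma z)$, because the folding map $\mathbb H\to\mathbb H/G=X$ is 1-Lipschitz. So (†) gives

$$
\max\Big\{\frac{\ell'}\ell,\frac\ell{\ell'}\Big\}-1\le\frac{C_Dt}{\ell}\int_0^\ell e^{-d(A(r),\Gamma z)}\,dr .
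$$

Put $s=s(z)$. The orbit $\Gamma z$ is $s$-separated, so at most one of its points lies within $s/4$ of a given segment of $A$ of length $s/4$. The integral over such a segment is therefore at most $2+\frac s4e^{-s/4}\le3$. By periodicity, the mean of the integrand is at most $12/s\le120/M$. This bound is independent of $\gamma$. ∎

## 7. Proofs of the main results

### Proof of Theorem B

The upper bound on the limit superior is Proposition 11 with $D=1$. The lower bound follows from Proposition 12 with $D=1$ when $R$ exceeds the constant there, and from $d_{ls}\le d_{qc}$ otherwise.

Now let $\partial X=\emptyset$, so that $G=\Gamma$ and $\Lambda=\mathbb S$. We claim that

$$
\|h\|\le C+CR(L-1).\tag{5}
$$

Normalize a given quadruple of cross-ratio $-1$ to be $Q_0$. By (2), it suffices to bound $\delta(hI,hJ)$ for opposite arcs $I,J$.

If $d(o,\mathcal N^0)$ exceeds a suitable universal constant, Lemma 6 shows that $h$ agrees with a Möbius map on a $\frac1{10}$-dense set. Shrinking $I,J$ to have endpoints in this set gives $\delta(hI,hJ)\le C$. So assume $d(o,\mathcal N^0)\le C$.

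- If $L\ge1.1$, then Lemmas 4 and 1 and inequality (3) give $\delta(hI,hJ)\le CRL\le11CR(L-1)$.
- If $L\le1.1$, apply Lemma 9 to the trisection points of $I$ and $J$, with $\eta=1/2$ and $\varepsilon=1/10$. This gives subarcs $I',J'$ with $\delta(hI,hJ)\le\delta(hI',hJ')\le C+CR(L-1)$.

This proves (5). If $R(L-1)\ge1$, then (1) follows from (5) and (F2). Otherwise (5) and (F2) bound $d_{qc}$ by a universal constant, and (1) follows from Proposition 11. ∎

### Proof of Theorem A

Suppose $R(X)<\infty$. Proposition 8 gives statements 2 and 7, and statement 2 gives 3 and 4. By (F0), $R$ is bounded on bounded sets, so Proposition 11 gives 8. Statement 8 implies 6. It also implies 5, because $d_{qc}$ is complete.

Suppose instead that $R(X)=\infty$. By (F0), $R(Z)=\infty$ for every $Z\in\mathcal T_{qc}(X)$. For each such $Z$ and each $D>0$, Proposition 12 gives a sequence $Y_j$ with

$$
D\le d_{qc}(Z,Y_j)\le C_DD,\qquad d_{ls}(Z,Y_j)\to0.\tag{6}
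$$

So statements 6, 7 and 8 fail.

Represent each $Y\in\mathcal T_{qc}(X)$ by its boundary map $h_Y$, normalized to fix three given points. In (6), the maps $h_{Y_j}^{\pm1}$ converge uniformly to $h_Z^{\pm1}$. Indeed, they form a precompact family because their dilatations are bounded. Any limit defines a marked surface with the same lengths as $Z$, and this surface equals $Z$ by [LP, Proposition 2.2].

Fix $Z_0\in\mathcal T_{qc}(X)$ and $\varepsilon>0$. We choose inductively $Z_m\in\mathcal T_{qc}(X)$, with boundary maps $h_m$, and quadruples $Q_m$ of cross-ratio $-1$, such that for $m\ge1$

$$
d_{ls}(Z_{m-1},Z_m)+\|h_m-h_{m-1}\|_\infty+\|h_m^{-1}-h_{m-1}^{-1}\|_\infty<2^{-m}\varepsilon
$$

and

$$
|\Delta_{h_m}(Q_i)|>i\qquad(1\le i\le m).
$$

To do so, apply (6) at $Z_{m-1}$, with $D$ so large that (F2) forces $\|h_{Y_j}\|>m$. For large $j$, the surface $Z_m=Y_j$ satisfies the first condition and retains the finitely many earlier strict inequalities. Then choose $Q_m$.

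The maps $h_m$ converge uniformly to a homeomorphism $h$. For each $g\in G$, the map $hgh^{-1}=\lim h_mgh_m^{-1}$ comes from an isometry. So $h$ defines a marked surface $Y$ in our class, as noted after (F2). Lengths pass to the limit, and hence $d_{ls}(Z_m,Y)\le2^{-m}\varepsilon$ for all $m\ge0$. But $\|h\|=\infty$, so $Y\notin\mathcal T_{qc}(X)$ by (F1).

Thus every $d_{ls}$-neighbourhood of every point of $\mathcal T_{qc}(X)$ contains a point of $\overline{\mathcal T_{qc}(X)}\setminus\mathcal T_{qc}(X)$. So statements 2, 3, 4 and 5 fail. ∎

### Proof of Corollary C

We use three facts recorded in [K4, §1].

- Each $X_\omega$ equals its convex core.
- The complement of the middle-third set has a pants decomposition with cuff lengths bounded above and below.
- By a theorem of Shiga, which is a special case of one of MacManus, if $X_\omega$ is not quasiconformally equivalent to that complement, then either $\sup q_n=1$, or for every $m$ there are $m$ consecutive terms $q_n<1/m$.

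The "if" part follows from the second fact, (F0) and Theorem A. For the converse, it suffices to show that $R(X_\omega)=\infty$ in both cases of the third fact.

If $\sup q_n=1$, then round annuli of arbitrarily large modulus separate $E(\omega)$. So $\operatorname{sys}X_\omega=0$.

In the other case, take an interval of the construction just before the run of $m$ small terms, and map it affinely onto $[-\sqrt m,\sqrt m]$. Let $E_m$ be the image of $E(\omega)$. Its complementary intervals inside $[-\sqrt m,\sqrt m]$ have length at most $2/\sqrt m$. So $E_m\to\mathbb R\cup\{\infty\}$ in the spherical Hausdorff metric.

Let $\pi_m:\mathbb D\to\widehat{\mathbb C}\setminus E_m$ be universal coverings with $\pi_m(0)=i$. By Montel's theorem they form a normal family. By Hurwitz's theorem every limit maps into the upper half-plane. So, for any fixed $T$ and all large $m$, every loop of hyperbolic length at most $T$ based at $i$ lies in the upper half-plane, and is therefore contractible. Hence $\sup s=\infty$ on $X_\omega$. ∎
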